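\documentclass[11pt,letterpaper]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\vcg}{\mathrm{VCG}}
\newcommand{\rvcg}{\mathrm{rVCG}}
\newcommand{\bb}{\mathbf b}
\newcommand{\bv}{\mathbf v}

\begin{document}
\title{A Shorter Road to Utopia: Threshold Prices and Externality Resistance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\begin{minipage}{\textwidth}\scriptsize
``\dots that which you cannot turn to good, so to order it that it be not
very bad.''
\par --- Sir Thomas More, \emph{Utopia}, Book 1.
\end{minipage}

\begin{abstract}
We give a short proof of the externality resistance theorem of Fiat, Karlin,
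Koutsoupias and Vidali, by treating VCG as a take-it-or-leave-it price for each
agent. As printed, the theorem fails when the probability of running VCG is
positive but very small. Our proof covers exactly the parameters for which it
is true, and gives a better bound.
\end{abstract}

\section{Introduction}

\subsection{Externalities}

The runner-up in a second-price auction sets the winner's payment at no cost to
herself. The slightest spite is therefore a reason to overbid, and the
slightest goodwill a reason to underbid. A common model of such motives, used
for example by Levine \cite{Levine}, adds to an agent's utility a weighted sum
of the utilities of the others.

Complete immunity to these motives is costly. Paes Leme, Schneider and Zhang
\cite{PSZ} and Aradhye, Lagziel and Solan \cite{ALS} show that for a single
item it leaves only sequential posted prices. Bartling and Netzer \cite{BN}
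keep efficiency, but give up dominant strategies.

\subsection{Externality Resistant Mechanisms}

Fiat, Karlin, Koutsoupias and Vidali \cite{FKKV} ask for approximate immunity.
Their mechanism, $\rvcg$, runs VCG with probability $1-\delta$, and otherwise
subjects one of the $n$ agents to a lottery that penalizes lies quadratically.
Their main theorem states that if the externality weights are bounded by
\begin{equation}\label{eq:hyp}
\gamma<\frac{\epsilon\,\delta}{8(1-\delta)^2n^3},
\end{equation}
then undominated bids $\bb$ leave each agent nearly as well off as truthful
bids $\bv$ would under VCG:
\begin{equation}\label{eq:goal}
u_i^{\rvcg}(\bb)\ge(1-\delta)\,u_i^{\vcg}(\bv)-\epsilon .
\end{equation}

We prove this statement (Corollary~\ref{cor:main}) for
\[
\delta\le\delta_n:=\frac{8n^2}{8n^2+n-1},
\]
and in the degenerate case $\delta=1$. Note that $\delta_n\ge 32/33$ for all
$n$. The original has no restriction on $\delta$, but one is necessary:
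\emph{the statement is false for every $n$ and every $\delta\in(\delta_n,1)$}
(Proposition~\ref{prop:false}). Theorem~\ref{thm:main} gives a bound valid for
all $\delta>0$. For $\delta\le n/(n+1)$ it removes the factor $8$ from
\eqref{eq:hyp}.

\subsection{Threshold Prices}

The only earlier argument we know is that of \cite{FKKV}, and we keep its
outline: first confine the bids, then compare utilities. That argument expands
all utilities into differences of optimal and ``experienced'' social welfares.
It then asserts that a lie gains at most $2(n-1)\gamma|b_i-v_i|$ in VCG, so
that the truth dominates any large lie. This estimate is incorrect, because a
small lie can change the winners.\footnote{We refer to the arXiv version. Sell
one item, with $\bv=(0,1)$ and $\bb=(2t,t)$, and let agent 1 put weight
$-\gamma$ on agent 2. Her lie raises her modified utility from $-\gamma$ to
$-t$. As $t\to0$ the gain tends to $\gamma$, not to $0$.}

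We replace the welfare expansions with one number per agent, her price, and we
compare a lie with a \emph{smaller lie}. An agent who enlarges her lie either
moves the other agents' prices slightly, or crosses her own price at a loss.
This observation is inequality \eqref{eq:key}, and the theorem follows by
substituting two values into it. Neither strong convexity nor a
characterization of truthful mechanisms is needed, and we use no outside
results.

The ingredients are familiar. Threshold prices are standard \cite{Myerson}.
That an agent cannot change the winners without changing her own allocation is
a form of nonbossiness \cite{SS}. Dominating a bid by the nearest end of an
interval appears in work of Chiesa, Micali and Zhu \cite{CMZ} on bidders who
are unsure of their values. As noted in \cite{FKKV}, the lottery is the
quadratic scoring rule \cite{Brier}, and Nissim, Smorodinsky and Tennenholtz
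\cite{NST} had used such mixtures to enforce truthfulness.

\subsection{The Solution Concept}

Fix an agent's type. We call her bid \emph{undominated} if no other bid is
strictly better for her against all types and bids of the other agents. An
undominated strategy in the sense of \cite{FKKV} makes only such bids, since
otherwise it could be improved at one type. A guarantee for all undominated
bids is thus an implementation in undominated strategies.

\section{Threshold Prices}

There are $n$ agents, with values $v_i\in[0,1]$ for winning and bids
$b_i\in[0,1]$. The feasible sets of winners form an arbitrary family
$\mathcal F$ containing the empty set and the singletons. Write
$b(S)=\sum_{k\in S}b_k$, and let
\[
A_j=\max_{S\in\mathcal F}b(S\setminus\{j\}),\qquad
B_j=\max_{S\in\mathcal F,\ S\ni j}b(S\setminus\{j\}),\qquad
\theta_j(\bb)=A_j-B_j\ge0 .
\]
VCG selects a set $W\in\mathcal F$ maximizing $b(W)$, and charges agent $j$ the
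Clarke payment $A_j-b(W\setminus\{j\})$. Ties are broken by a fixed order on
$\mathcal F$.\footnote{A random order independent of the bids, and hence
uniform tie-breaking, works too: our estimates for VCG hold for each order and
can be averaged. No rule is specified in \cite{FKKV}.
Appendix~\ref{app:ties} shows that some such convention is needed.}
We call $\theta_j$ the \emph{price} of agent $j$. It does not depend on $b_j$.

\begin{lemma}\label{lem:price}
If $j$ wins, then $b_j\ge\theta_j$ and she pays $\theta_j$. If she loses, then
$b_j\le\theta_j$ and she pays nothing. Changing another agent's bid by $d$
changes $\theta_j$ by at most $|d|$.
\end{lemma}

\begin{proof}
If $j\in W$, then $b(W)=b_j+B_j\ge A_j$. If $j\notin W$, then
$b(W)=A_j\ge b_j+B_j$. Raising another bid by $d\ge0$ raises each of $A_j$ and
$B_j$ by an amount in $[0,d]$.
\end{proof}

In particular, the VCG utility of agent $j$ always lies in $[v_j-1,v_j]$, an
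interval of length~$1$.

\section{Externality Resistant Auctions}

The \emph{base utility} $u_i$ of agent $i$ is her expected value received minus
her expected payment. Her type consists of $v_i$ and weights $\gamma_{ij}$, and
she seeks to maximize the \emph{modified utility}
\[
u_i+\sum_{j\ne i}\gamma_{ij}u_j .
\]
Let $\gamma=\max_{i\neq j}|\gamma_{ij}|$. (The absolute value is not printed in
\cite{FKKV}, but $\gamma$ is introduced there as a bound on both spite and
altruism.)

For $0<\delta\le1$, the mechanism $\rvcg$ does one of the following.
\begin{itemize}
\item It runs VCG. This has probability $1-\delta$.
\item It deals with agent $i$ alone, serving her with probability $b_i$ and
charging $b_i^2/2$. This has probability $\delta/n$ for each $i$.
\end{itemize}
Completing the square in $v_ib_i-b_i^2/2$ gives
\begin{equation}\label{eq:u}
u_i^{\rvcg}(\bb)=(1-\delta)\,u_i^{\vcg}(\bb)
+\frac{\delta}{2n}\bigl(v_i^2-(b_i-v_i)^2\bigr).
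\end{equation}
We call the last summand the \emph{lottery term}.

\begin{theorem}\label{thm:main}
Let $\Gamma=(n-1)\gamma$, $\kappa=n(1-\delta)/\delta$ and
$\eta=\Gamma\max\{1,\kappa\}$. If all bids are undominated, then every agent
$i$ has $|b_i-v_i|\le\eta$ and
\[
u_i^{\rvcg}(\bb)\ge(1-\delta)\bigl(u_i^{\vcg}(\bv)-n\eta\bigr).
\]
\end{theorem}

\begin{proof}
Let $e=|b_i-v_i|$. For $0\le s<e$, let $c$ be the bid between $v_i$ and $b_i$
at distance $s$ from $v_i$. Against arbitrary types and bids of the others,
consider the modified utility that $i$ gains in VCG by moving from $c$ to
$b_i$.
\begin{itemize}
\item If the winners stay the same, so does her base utility, and every other
price moves by at most $e-s$. She gains at most $\Gamma(e-s)$.
\item If the winners change, she belongs to exactly one of the two winning
sets, since otherwise her bid would not affect the choice between them. So her
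price lies between $c$ and $b_i$, and the move makes her accept a price of at
least $v_i+s$ or decline a price of at most $v_i-s$. Her base utility drops by
at least $s$, and every other moves by at most $1$. She gains at most
$\Gamma-s$.
\end{itemize}
The move lowers her lottery term by $\frac{\delta}{2n}(e^2-s^2)$ and affects no
other lottery term. Since $c$ does not dominate $b_i$,
\begin{equation}\label{eq:key}
\tfrac12(e^2-s^2)\le\kappa\max\{\Gamma(e-s),\ \Gamma-s\}
\qquad\text{for all }0\le s<e .
\end{equation}
If $e>\eta$, then $s=\eta$ gives $\frac12(e+\eta)\le\kappa\Gamma\le\eta$, a
contradiction. So every bid is within $\eta$ of the truth.

By Lemma~\ref{lem:price}, agent $i$ therefore wins only at a price of at most
$v_i+\eta$ and loses only at a price of at least $v_i-\eta$, and
$|\theta_i(\bb)-\theta_i(\bv)|\le(n-1)\eta$. As
$u_i^{\vcg}(\bv)=\max\{v_i-\theta_i(\bv),0\}$, we get
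\begin{equation}\label{eq:vcg}
u_i^{\vcg}(\bb)\ge\max\{v_i-\theta_i(\bb),0\}-\eta\ge u_i^{\vcg}(\bv)-n\eta .
\end{equation}
If $e\le v_i$, the lottery term is nonnegative and we are done.

Otherwise $\eta\ge e>v_i$, so $n\ge2$. The maximum in \eqref{eq:key} is at most
$\eta-s$, because $\Gamma\le\eta$ and the linear inequality
$\Gamma(e-s)\le\eta-s$ holds at $s=0$ and at $s=e$. Taking $s=v_i$ shows that
the lottery term is at least $(1-\delta)(v_i-\eta)$. By \eqref{eq:vcg},
$u_i^{\vcg}(\bb)\ge-\eta$. Hence $u_i^{\rvcg}(\bb)\ge(1-\delta)(v_i-2\eta)$,
which suffices since $v_i\ge u_i^{\vcg}(\bv)$.
\end{proof}

The theorem of Fiat et al.\ follows by substitution.

\begin{corollary}\label{cor:main}
If $0<\delta\le\delta_n$ and \eqref{eq:hyp} holds, then $\rvcg$ implements
\eqref{eq:goal}, for all agents and all types, in undominated strategies.
\end{corollary}

\begin{proof}
The condition $\delta\le\delta_n$ is equivalent to $n-1\le8n\kappa$. Thus
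$\eta\le8n\kappa\gamma$, and
$(1-\delta)n\eta\le8(1-\delta)^2n^3\gamma/\delta<\epsilon$.
\end{proof}

At $\delta=0$ no $\gamma$ satisfies \eqref{eq:hyp}. At $\delta=1$,
Theorem~\ref{thm:main} gives \eqref{eq:goal} with $\epsilon=0$ for every
$\gamma$.

\section{Discussion}

The two terms of $\eta=\max\{\Gamma,\kappa\Gamma\}$ correspond to two reasons
for lying. A lie meant to move prices is checked by the lottery, at distance
$\kappa\Gamma$. A lie meant to change the winners is checked by VCG itself, at
distance $\Gamma$. Condition \eqref{eq:hyp} reflects only the first of these,
which is why it is insufficient for $\delta$ near $1$.

We have not addressed the question in \cite{FKKV} of whether another mechanism
tolerates weights much larger than $1/n^3$. Our proof also relies on each agent
either winning or losing. What replaces it when service is divisible, and a
small change in one agent's share can cause a large change in another's?

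\appendix
\section{Limits of Externality Resistance}

These examples are not used in the proof above. They show that the restriction
on $\delta$ and the convention on ties cannot be dropped. Each bid we exhibit
is the unique best reply to some types and bids of the others, so no other bid
dominates it, even weakly.

\subsection{The range of the mixing probability}

\begin{proposition}\label{prop:false}
For every $n\ge2$ and $\delta\in(\delta_n,1)$ there is an instance in which
\eqref{eq:hyp} holds and undominated bids violate \eqref{eq:goal}.
\end{proposition}

\begin{proof}
Here $0<8n\kappa<n-1$. Fix $\lambda$ with $8n\kappa/(n-1)<\lambda<1$, so that
also $\lambda>\kappa$. Let $\gamma>0$ be small and put $\beta=\lambda\Gamma$.
The feasible sets are $\{1\}$ and the subsets of $T=\{2,\dots,n\}$, with $T$
first in the tie-breaking order. Everyone favors $T$: let $\gamma_{ij}=\gamma$
for $j\in T$, and $\gamma_{i1}=-\gamma$. Take
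\[
\bv=(n\beta,0,\dots,0),\qquad \bb=((n-1)\beta,\beta,\dots,\beta).
\]
At $\bb$ the set $T$ wins, and each of its members pays $\beta$.

We claim that $b_i$ is the unique best reply to $\bb_{-i}$ when all agents
other than $i$ have value $1$. If $i$ moves her bid a further $d>0$ away from
$v_i$, then $T$ still wins. She gains at most $(1-\delta)\Gamma d$ from VCG,
and loses more than $\delta\beta d/n>(1-\delta)\Gamma d$ in the lottery. If she
moves any distance in the opposite direction, then agent 1 wins, at a price of
at most $(n-1)\beta$. The VCG base utility of $i$ rises by $\beta$, while that
of every other agent moves by at least $1-n\beta$ in the direction that $i$
dislikes. Her total gain is at most
\[
(1-\delta)\bigl(\beta-\Gamma(1-n\beta)\bigr)+\frac{\delta\beta^2}{2n}
=-(1-\delta)(1-\lambda)\Gamma+O(\gamma^2)<0 .
\]
This proves the claim.\footnote{These bids extend to undominated strategies,
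because every other type also has a unique best reply to some profile. Let the
others all bid $0$ if $i\in T$, and all bid $1$ if $i=1$. Then $T$ wins
whatever $i$ bids, and her modified utility is a strictly concave quadratic in
her bid.}

Now $u_1^{\vcg}(\bv)=n\beta$, whereas $u_1^{\rvcg}(\bb)=O(\gamma^2)$ by
\eqref{eq:u}. For small $\gamma$, the choice of $\lambda$ gives
\[
(1-\delta)u_1^{\vcg}(\bv)-u_1^{\rvcg}(\bb)
=(1-\delta)\lambda n(n-1)\gamma-O(\gamma^2)
>\frac{8(1-\delta)^2n^3\gamma}{\delta}.
\]
Any $\epsilon$ strictly between the two sides satisfies \eqref{eq:hyp} and
violates \eqref{eq:goal}.
\end{proof}

\subsection{Tie-breaking}\label{app:ties}

Fix $0<\delta<1$ and sell one item to three agents. Let $v_1=0$ and
$\gamma_{12}=-\gamma$, let all other weights be zero, and put
$\beta=\sqrt{\kappa\gamma}$, with $\gamma$ small. Suppose that when
$b_2=b_3=1$ the item goes to agent 2 if $b_1=\beta$, and to agent 3 otherwise.
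Against these bids and $v_2=0$, bidding $\beta$ instead of $0$ gains agent 1
\[
(1-\delta)\gamma-\frac{\delta\beta^2}{2n}=\frac{(1-\delta)\gamma}{2}>0,
\]
and no other bid gains anything. So $\beta$ is her unique best reply. Agents 2
and 3 always do strictly best by bidding truthfully.

At $\bv=(0,\beta,0)$ and $\bb=(\beta,\beta,0)$, we have
$u_2^{\vcg}(\bv)=\sqrt{\kappa\gamma}$ but $u_2^{\rvcg}(\bb)=O(\gamma)$. Thus no
error bound linear in $\gamma$ can hold if ties may be broken by an arbitrary
function of the bids.

\end{document}
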